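\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Pop}{Pop}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\HNC}{HNC}
\DeclareMathOperator{\ddeg}{ddeg}
\newcommand{\N}{\mathrm N}
\newcommand{\E}{\mathrm E}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

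\begin{document}

\title{Rowmotion as a Shift on $m$-Tamari and BiCambrian Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant and Lin proved that rowmotion on an $m$-Tamari lattice is conjugate to rotation of noncrossing partitions, and they deduced cyclic sieving and homomesy results. We give a short direct proof. Record whether each node of a binary tree is a left child or a right child. Without its last letter, this word encodes the upper covers of the tree in its $\nu$-Tamari lattice; without its first letter, it encodes the lower covers. Hence, rowmotion is a shift. We also shorten the proof of Defant and Lin's theorem on bipartite biCambrian lattices, treating type $H_3$ without a computer.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in dynamical algebraic combinatorics is that a complicated operator turns out to be a rotation in disguise. The standard example is \dfn{rowmotion}, which permutes the order ideals of a finite poset. Barnard \cite{Barnard} extended it to semidistributive lattices, and Thomas and Williams \cite{TW} extended it to trim lattices. The latter authors made conjectures about its behavior on rational Tamari lattices and on the biCambrian lattices of Barnard and Reading \cite{BR}.

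Defant and Lin \cite{DL} settled the first conjecture for the $m$-Tamari lattices $\Tam_n(m)$ of Bergeron and Pr\'eville-Ratelle \cite{BPR}. Their main theorem is an equivariant bijection from $\Tam_n(m)$ to a family of noncrossing partitions of $(m+1)n$ points under rotation. It implies that rowmotion exhibits cyclic sieving and that the down-degree statistic is homomesic. To prove it, they derive an algorithm that computes rowmotion on bracket vectors, and they follow the arcs of a partition through that algorithm.

More recently, Adenbaum, Barnard, Ceballos, Chenevi\`ere, Defant, Hopkins, M\"uller, Rubey, and Striker \cite{ABC} proved that rowmotion behaves in the same way on all alt $\nu$-Tamari lattices with a given $\nu$. This family contains both the $\nu$-Tamari lattice $\Tam(\nu)$ and the distributive lattice of paths above $\nu$. From this invariance, they obtained cyclic sieving and homomesy for all rational Tamari lattices. Together with a theorem of Striker and Williams \cite{SW}, their result implies that rowmotion on $\Tam(\nu)$ is conjugate to promotion of lattice paths.

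Our aim is to prove the theorems of \cite{DL} more simply. We will see that the conjugacy between rowmotion and promotion can be read directly from a binary tree (Lemma~\ref{lem:shift}). The argument needs no algorithm for rowmotion, no intermediate lattices, and no toggles. When $\nu=(\N\E^m)^n$, promotion is visibly a rotation, and the main theorem of \cite{DL} follows with all of its consequences.

Defant and Lin also proved the biCambrian conjecture. Their proof in type $A$ rests on several technical lemmas and an analysis of sixteen cases, and they checked type $H_3$ by computer. We replace the case analysis with an averaging argument, and we handle $H_3$ by gluing together orbits from two Cambrian lattices.

Section~\ref{sec:background} fixes terminology, and Section~\ref{sec:nu} recalls the tree model of $\Tam(\nu)$. Section~\ref{sec:describing} describes rowmotion as a shift, and Section~\ref{sec:m} deduces the main theorem. Sections~\ref{sec:bi}--\ref{sec:other}, which are independent of Sections~\ref{sec:nu}--\ref{sec:m}, concern biCambrian lattices. Section~\ref{sec:future} poses two questions.

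\section{Background}\label{sec:background}

\subsection{Rowmotion on Semidistributive Lattices}
We write $[a,b]=\{a,\ldots,b\}$ and $[b]=[1,b]$. A finite lattice $L$ is \dfn{semidistributive} if it satisfies the implication $x\vee y=x\vee z\Rightarrow x\vee(y\wedge z)=x\vee y$ and its dual. In such a lattice, each cover $x\lessdot y$ has a \dfn{label}: the least $z$ with $z\leq y$ and $z\not\leq x$. Labels are join-irreducible. Let $\DD(x)$ and $\UU(x)$ be the sets of labels of the lower covers and the upper covers of $x$. The maps $\DD$ and $\UU$ are injective and have the same image \cite{Barnard}, and \dfn{rowmotion} is the permutation of $L$ defined by
\[\UU(\row(x))=\DD(x).\]
Passing to the dual lattice inverts rowmotion. The \dfn{down-degree} $\ddeg(x)$ is the number of elements covered by $x$.

\subsection{Cyclic Sieving and Homomesy}
Let $f$ be a permutation of a finite set $X$ with $f^\ell=\mathrm{id}$. The triple $(X,f,F(q))$ \dfn{exhibits cyclic sieving} for $\ZZ/\ell\ZZ$ if $f^j$ has $F(e^{2\pi ij/\ell})$ fixed points for every $j$ \cite{RSW}. A statistic on $X$ is \dfn{homomesic} if all orbits of $f$ give it the same average \cite{PR}.

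\section{$\nu$-Tamari Lattices}\label{sec:nu}

\subsection{Binary Trees}
Fix a lattice path $\nu=\nu_1\cdots\nu_\ell$, written as a word in north steps $\N$ and east steps $\E$. Let $\PP(\nu)$ be the set of paths that have the same endpoints as $\nu$ and stay weakly above it. The lattice $\Tam(\nu)$ was defined in \cite{PV} as a partial order on $\PP(\nu)$, but we will use its realization by trees.

Consider binary trees with $\ell+1$ internal vertices, called \dfn{nodes}, each of which has a left child and a right child. Number the nodes $0,\ldots,\ell$ and the leaves $0,\ldots,\ell+1$ from left to right, using in-order for the nodes. For $p\in[\ell]$, leaf $p$ is either the right child of node $p-1$ or the left child of node $p$. The \dfn{canopy} of the tree is the word whose $p$-th letter is $\N$ in the first case and $\E$ in the second.

Let $r_T(i)$ be the largest node in the subtree of $T$ rooted at node $i$. The Tamari lattice orders trees by comparing the vectors $r_T$ componentwise, and its meet is the componentwise minimum \cite{HT}. It is semidistributive, and its covers are the rotations $(AB)C\lessdot A(BC)$. In such a rotation, a node $i$ that is the left child of a node $j$ acquires $j$ as its right child. The middle subtree $B$ has the leaves $i+1,\ldots,j$. The only entry of $r_T$ that changes is $r_T(i)$, which increases from $j-1$. The canopy changes exactly when $B$ is a single leaf.

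Pr\'eville-Ratelle and Viennot \cite{PV} proved that the trees with canopy $\nu$ form an interval isomorphic to $\Tam(\nu)$. We identify $\Tam(\nu)$ with this interval, which is semidistributive and has $|\PP(\nu)|$ elements. (To compare conventions, note that the $\nu$-bracket vector \cite{CPS} of $T$ has as its $i$-th entry the number of letters $\N$ among $\nu_1,\ldots,\nu_{r_T(i)}$.)

\subsection{Arcs}
A cover in $\Tam(\nu)$ is a rotation as above with $i+1<j$. Its \dfn{arc} is the pair $(i+1,j)$ consisting of the first and last leaves of $B$. Thus, $\nu_{i+1}=\E$ and $\nu_j=\N$.

\begin{lemma}\label{lem:label}
The label of a cover in $\Tam(\nu)$ depends only on its arc.
\end{lemma}

\begin{proof}
Let $T\lessdot T'$ have arc $(i+1,j)$. The set $\{Z\in\Tam(\nu):r_Z(i)\geq j\}$ contains $T'$ and is closed under meets, so it has a least element $Z_0\leq T'$. A tree $Z\leq T'$ belongs to this set if and only if $Z\not\leq T$. Hence, the label is $Z_0$.
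\end{proof}

The arcs of the upper and lower covers of $T$ form the sets
\begin{align*}
A^\uparrow(T)&=\{(i+1,j):\text{node $i$ is the left child of node $j$, and } i+1<j\},\\
A^\downarrow(T)&=\{(i+1,j):\text{node $j$ is the right child of node $i$, and } i+1<j\}.
\end{align*}
Each set is a noncrossing matching. Indeed, its arcs have distinct endpoints because a node has at most one parent and one child on each side, and they do not cross because subtrees are nested or disjoint.

Let $\nu^\uparrow(T)$ be the word obtained from $\nu$ by switching the letters at both ends of every arc in $A^\uparrow(T)$, and define $\nu^\downarrow(T)$ in the same way from $A^\downarrow(T)$. After $p$ steps, either path is higher than $\nu$ by the number of its arcs $(a,b)$ with $a\leq p<b$. So both paths lie in $\PP(\nu)$. Each path also determines its arcs: compare it with $\nu$, and match the switched letters like parentheses.

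\begin{lemma}\label{lem:bijection}
The map $\nu^\uparrow\colon\Tam(\nu)\to\PP(\nu)$ is a bijection, and $\nu^\uparrow(\row(T))=\nu^\downarrow(T)$.
\end{lemma}

\begin{proof}
The word $\nu^\uparrow(T)$ determines $A^\uparrow(T)$, which determines $\UU(T)$ by Lemma~\ref{lem:label}, which determines $T$. Thus, $\nu^\uparrow$ is an injection between sets of the same size. If $T'$ is the tree with $\nu^\uparrow(T')=\nu^\downarrow(T)$, then $A^\uparrow(T')=A^\downarrow(T)$, so $\UU(T')=\DD(T)$.
\end{proof}

\section{Describing Rowmotion as a Shift}\label{sec:describing}

The \dfn{side word} of $T$ is $\sigma_0\cdots\sigma_\ell$, where $\sigma_i$ is $\N$ if node $i$ is a left child, $\E$ if it is a right child, and $*$ if it is the root. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:shift}
For $T\in\Tam(\nu)$, we have
\[\nu^\uparrow(T)=\sigma_0\cdots\sigma_{\ell-1}\ \text{ with $*$ read as $\E$},\qquad \nu^\downarrow(T)=\sigma_1\cdots\sigma_\ell\ \text{ with $*$ read as $\N$}.\]
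\end{lemma}

\begin{proof}
The two statements are mirror images, so it suffices to show that the $p$-th letter of $\nu^\uparrow(T)$ is $\N$ if and only if node $p-1$ is a left child.

Suppose $\nu_p=\E$. The right subtree of node $p-1$ is not a leaf, so an arc of $A^\uparrow(T)$ starts at $p$ exactly when node $p-1$ is a left child.

Suppose $\nu_p=\N$. Then the left child of node $p$ is a node $i$, and $p-1$ is the last node in its subtree. If $i=p-1$, then node $p-1$ is a left child, and no arc ends at $p$. If $i<p-1$, then node $p-1$ is a right child, and the arc $(i+1,p)$ switches the letter to $\E$.
\end{proof}

It remains to locate the root. For $\mu\in\PP(\nu)$, the paths $\mu\E$ and $\nu\E$ share at least one east step (as a segment in the plane), namely the last one. Define $\Pro(\mu)$ by the following rule:
\begin{quote}
In $\mu\E$, change the first east step shared with $\nu\E$ to $\N$, and then delete the first letter.
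\end{quote}

\begin{theorem}\label{thm:nu}
For every path $\nu$, the bijection $\nu^\uparrow$ satisfies $\nu^\uparrow\circ\row=\Pro\circ\,\nu^\uparrow$.
\end{theorem}

\begin{proof}
Let $T$ have root $k$ and side word $u*v$, and let $\mu=\nu^\uparrow(T)$. Node $\ell$ is the root or a right child, so Lemma~\ref{lem:shift} says that $\mu\E=u\E v$ and that $\nu^\downarrow(T)$ is $u\N v$ with its first letter deleted. By Lemma~\ref{lem:bijection}, we need only show that step $k+1$ is the first east step shared by $\mu\E$ and $\nu\E$.

The shared east steps are the letters $\E$ of $\nu\E$ whose positions lie in no interval $[a,b]$ with $(a,b)\in A^\uparrow(T)$. The leaves $1,\ldots,k$ are partitioned by the right subtrees of the nodes on the leftmost branch below the root. Each of these subtrees is either a single leaf with letter $\N$ or the span of an arc of $A^\uparrow(T)$. Hence, none of the first $k$ steps is a shared east step. Step $k+1$ is either the appended $\E$ or corresponds to the first leaf of the nontrivial right subtree of the root. In both cases, it is an $\E$ that lies under no arc.
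\end{proof}

\begin{remark}
The map $\Pro$ is \emph{promotion} \cite{ARW,SW}: it interchanges steps $p$ and $p+1$ for $p=1,\ldots,\ell-1$ in turn, skipping any interchange that would take the path below $\nu$. We will not need this. For rational Dyck paths, promotion is a rotation \cite[Proposition~5.2]{ARW} that exhibits cyclic sieving \cite{BoRh}, so Theorem~\ref{thm:nu} also recovers the cyclic sieving result of \cite{ABC} for rational Tamari lattices.
\end{remark}

\section{$m$-Tamari Lattices}\label{sec:m}

Fix $m,n\geq1$. Let $\nu=(\N\E^m)^n$ and $\ell=(m+1)n$, so that $\Tam(\nu)=\Tam_n(m)$. Let $\HNC^{(m)}(n)$ be the set of noncrossing partitions of $[\ell]$ into blocks of size $m+1$. The operator $\Rot$ subtracts $1$, modulo $\ell$, from every element of every block. For $\rho\in\HNC^{(m)}(n)$, let $\mu(\rho)$ be the word of length $\ell$ with $\N$ at the minima of the blocks and $\E$ elsewhere. The following fact is standard (compare \cite{ARW}).

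\begin{lemma}\label{lem:rot}
The map $\mu\colon\HNC^{(m)}(n)\to\PP(\nu)$ is a bijection, and $\mu\circ\Rot=\Pro\circ\,\mu$.
\end{lemma}

\begin{proof}
The first $p$ letters of $\nu$ include $\lceil p/(m+1)\rceil$ copies of $\N$. At least this many blocks are needed to cover $[p]$, so $\mu(\rho)\in\PP(\nu)$. Conversely, the last $\N$ of a word in $\PP(\nu)$ is followed by at least $m$ copies of $\E$. This $\N$ and the next $m$ positions must form a block, since the block with the largest minimum is an interval. Deleting them and using induction on $n$ shows that the word has exactly one preimage.

Let $s$ be the second smallest element of the block containing $1$. We obtain $\mu(\Rot(\rho))$ from $\mu(\rho)\E$ by changing letter $s$ to $\N$ and deleting the first letter. So we must show that $s$ is the first shared east step. If $p<s$ and $\nu_p=\E$, then $p\not\equiv1\pmod{m+1}$, and covering $[2,p]$ takes at least $\lceil(p-1)/(m+1)\rceil=\lceil p/(m+1)\rceil$ blocks other than the block of $1$. Hence, $\mu(\rho)$ is strictly higher than $\nu$ after $p$ steps. Finally, $[2,s-1]$ is a union of some number $k$ of blocks, so $s=(m+1)k+2$. Both words have $\E$ in position $s$, preceded by $k+1$ copies of $\N$.
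\end{proof}

Theorem~\ref{thm:nu} and Lemma~\ref{lem:rot} together prove the main theorem.

\begin{theorem}\label{thm:main}
The map $\Psi=\mu^{-1}\circ\nu^\uparrow$ is a bijection from $\Tam_n(m)$ to $\HNC^{(m)}(n)$, and
\[\Psi\circ\row=\Rot\circ\,\Psi.\]
\end{theorem}

The theorem is stated in \cite{DL} for $(m+1)$-shuffle noncrossing partitions with $mn+1$ blocks. These are the Kreweras complements of the elements of $\HNC^{(m)}(n)$ \cite[Section~4.3]{Armstrong}, and Kreweras complementation commutes with $\Rot$. Composing it with $\Psi$ gives that version.

\begin{example}
Let $m=2$ and $n=3$, and let $T$ have bracket vector $(0,2,2,1,2,2,2,3,3,3)$. The nodes that are not right children correspond to the first occurrences of the entries. (These positions also play a role in the bijection of \cite{DL}.) The side word is $\N\N\E\N\E\E\E{*}\E\E$, so
\[\nu^\uparrow(T)=\N\N\E\N\E\E\E\E\E\quad\text{and}\quad\nu^\uparrow(\row(T))=\nu^\downarrow(T)=\N\E\N\E\E\E\N\E\E.\]
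Thus, $\Psi(T)=189\,|\,237\,|\,456$ and $\Psi(\row(T))=789\,|\,126\,|\,345$.
\end{example}

We now derive the consequences. Write $[k]_q=1+q+\cdots+q^{k-1}$, and let
\[\Cat_n^{(m)}(q)=\frac1{[\ell+1]_q}\qbin{\ell+1}{n}=\frac1{[mn+1]_q}\qbin{\ell}{n}=\frac1{[n]_q}\qbin{\ell}{n-1}.\]

\begin{corollary}
We have $\row^\ell=\mathrm{id}$ on $\Tam_n(m)$, and $(\Tam_n(m),\row,\Cat_n^{(m)}(q))$ exhibits cyclic sieving for $\ZZ/\ell\ZZ$. If $n\geq3$, then $\row$ has order exactly $\ell=(m+1)n$.
\end{corollary}

The condition $n\geq3$ is not stated in \cite{DL}, but it is needed. For $n=1$ and $n=2$, the lattice is a chain, and the orders are $1$ and $m+1$.

\begin{proof}
By Theorem~\ref{thm:main}, we may work with $\Rot$. Suppose $n\geq3$. The partition into consecutive intervals is fixed only by powers of $\Rot^{m+1}$. Replace its first two blocks with $B=\{1\}\cup[m+3,2m+2]$ and $[2,m+2]$. Now $B$ is the only block that is not a cyclic interval, and it has just one element congruent to $1$ modulo $m+1$. Hence, no nontrivial rotation fixes both partitions, and the order is $\ell$.

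Cyclic sieving for $\Rot$ is a theorem of Bodnar and Rhoades \cite{BoRh}; we include a proof for completeness. The value $\Cat_n^{(m)}(1)$ is the classical count of $\PP(\nu)$. Let $d\geq2$ divide $\ell$. At a primitive $d$-th root of unity, $\qbin{\ell}{k}$ equals $\binom{\ell/d}{k/d}$ if $d\mid k$ and vanishes otherwise. Use the middle formula for $\Cat_n^{(m)}(q)$ if $d\mid n$ and the last formula if $d\nmid n$. The resulting value is $\binom{\ell/d}{k/d}$ if $d$ divides some $k\in\{n-1,n\}$, and it is $0$ otherwise.

Draw a partition on a regular $\ell$-gon, and suppose it is invariant under the rotation group of order $d$. At most one block contains the center in its convex hull, and such a block is invariant. The other blocks fall into orbits of size $d$, so their number $k\in\{n-1,n\}$ is divisible by $d$. Mark the \emph{first point} of each of these blocks, meaning the point just after the gap that contains the block's rotated copies. The marks form one of the $\binom{\ell/d}{k/d}$ invariant $k$-subsets of the polygon.

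Each such subset comes from exactly one invariant partition. This is clear if $k=0$. If $k>0$, then some marked point is followed by $m$ unmarked points, because $\ell\geq(m+1)k$. These $m+1$ points must form a block, since otherwise the first point skipped would begin a nested block and would be marked. Delete this block and its $d-1$ rotated copies, and apply induction.
\end{proof}

\begin{corollary}
The down-degree statistic is homomesic for rowmotion on $\Tam_n(m)$, with average $m(n-1)/(m+1)$.
\end{corollary}

\begin{proof}
The number $\ddeg(T)=|A^\downarrow(T)|$ counts the positions where $\nu^\downarrow(T)$ has $\N$ and $\nu$ has $\E$. It therefore counts the blocks of $\Psi(\row(T))$ whose minima are not congruent to $1$ modulo $m+1$.

Follow one block through $\ell$ rotations. The $m+1$ cyclic distances between its consecutive points sum to $\ell$. Each such distance $g$ is congruent to $1$ modulo $m+1$, since the points in between form a union of blocks. For each $g$, the minimum of the block runs once through $g,g-1,\ldots,1$, and $m(g-1)/(m+1)$ of these values are not congruent to $1$. So the block contributes $m(\ell-m-1)/(m+1)=m(n-1)$ in total. Multiply by $n$ and divide by $\ell$.
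\end{proof}

\section{BiCambrian Lattices and Doubled Root Posets}\label{sec:bi}

A lattice congruence on the right weak order of a finite Coxeter group $W$ \dfn{contracts} a cover if it identifies its two ends. We use the following standard facts \cite{ReadingRegions}. Whether a cover is contracted depends only on its label. Each class is an interval, so it is connected by contracted covers. The quotient is semidistributive, and for a class $x$, we may identify $\DD(x)$ and $\UU(x)$ with the sets of labels of the covers that leave $x$ downward and upward.

For a Coxeter element $c$, the \dfn{$c$-biCambrian lattice} is the quotient by the congruence that contracts exactly the covers contracted by both the $c$-Cambrian and the $c^{-1}$-Cambrian congruences \cite{BR}. The \dfn{doubled root poset} is obtained by gluing the root poset to its dual along the simple roots. In the \dfn{coincidental types}, it is as follows (see \cite{BR,DL}):
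\begin{itemize}
\item for $A_n$, the square $[n]\times[n]$;
\item for $B_r$, the shifted staircase $\{(i,j):1\leq i\leq j\leq 2r-1\}$;
\item for $H_3$, the minuscule poset of type $E_7$;
\item for $I_2(m)$, two incomparable elements placed between two chains of $m-2$ elements.
\end{itemize}
The next three sections prove the second main theorem of \cite{DL}.

\begin{theorem}\label{thm:bi}
Let $W$ have coincidental type and doubled root poset $P$, and let $c$ be a bipartite Coxeter element. Rowmotion has the same multiset of orbit sizes on the $c$-biCambrian lattice $L$ as on the lattice $\mathcal J(P)$ of order ideals of $P$.
\end{theorem}

\section{Type $A$ BiCambrian Lattices}\label{sec:A}

A cover in $S_{n+1}$ swaps two adjacent entries $a<b$. Its label records $a$, $b$, and which of the values between them stand to their left. Call a pair $a<b$, adjacent or not, \dfn{alternating} in $w$ if the values $a+1,\ldots,b-1$ stand alternately before both $a$ and $b$ and after both, starting on either side. A cover is uncontracted exactly when the swapped pair is alternating \cite[Section~3]{BR}. A version of the next lemma appears in \cite{DL}.

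\begin{lemma}\label{lem:persist}
If $a<b$ is alternating in $w$, then the position of each value in $[a,b]$ relative to $a$ and to $b$ is constant on the class of $w$.
\end{lemma}

\begin{proof}
If $a$ or $b$ is adjacent in $w$ to another value in $[a,b]$, then those two values form an alternating pair. So a contracted cover at $w$ changes none of these relative positions. The pair $a<b$ stays alternating, and we can repeat the argument.
\end{proof}

In particular, the order of $k$ and $k+1$ is constant on each class. We regard the residues modulo $2n$ as \dfn{slots}. For $k\in[n]$, slot $k$ stands for the earlier member of $\{k,k+1\}$, and slot $1-k$ stands for the later member. An uncontracted label with values $a<b$ \dfn{occupies} the slot of $a$ in $\{a,a+1\}$ and the slot of $b$ in $\{b-1,b\}$. These two slots depend only on the label, and they have opposite parities. Let $V(\DD)$ be the set of slots occupied by a set $\DD$ of labels.

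Barnard and Reading assign to a label the pair $(s,t)=(a,b-1)$ if the even values between $a$ and $b$ come before the swapped entries and the odd ones come after. In the opposite case, they assign $(s,t)=(b-1,a)$. They prove that collecting the $s$'s and the $t$'s over $\DD(x)$ gives a bijection from $L$ to the pairs of equinumerous subsets of $[n]$ \cite[Theorem~3.8]{BR}. The slots of a label are the even member of $\{s,1-s\}$ and the odd member of $\{t,1-t\}$, so their theorem says that
\begin{equation}\label{eq:BR}
x\mapsto V(\DD(x))\text{ is a bijection from $L$ to }\{X\subseteq\ZZ/2n\ZZ:|X\cap O|=|X\setminus O|\},
\end{equation}
where $O$ is the set of odd residues.

Conjugation by the longest element reverses and complements a permutation. It preserves alternation, so it induces an automorphism $\beta$ of $L$. This automorphism adds $n$ to every slot.

\begin{lemma}\label{lem:exclude}
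If $t\in V(\DD(x))$, then $t+1\notin V(\UU(x))$.
\end{lemma}

\begin{proof}
Suppose a lower label of $x$ occupies $t$ and an upper label occupies $t+1$. Applying $\beta$ if necessary, we may assume $t\in[n]$. By Lemma~\ref{lem:persist}, both labels give alternating pairs throughout $x$. The larger value comes first for the lower label, and the smaller value comes first for the upper label.

If $t=n$, the two slots are the earlier and later members of $\{n,n+1\}$. The label that occupies the value $n$ must have values $n<n+1$. If it is the lower label, then $n$ is earlier, and if it is the upper label, then $n$ is later. Both options contradict the previous paragraph.

Now let $t<n$ and $v=t+1$. The lower label occupies the earlier member of $\{v-1,v\}$, and the upper label occupies the earlier member of $\{v,v+1\}$. If $v-1$ precedes $v$, then the lower label has values $v-1<b$ with $b$ before $v-1$, and alternation forces the order $v+1,\,v-1,\,v$. If $v+1$ precedes $v$, then the upper label similarly forces the order $v-1,\,v+1,\,v$. Each of these conclusions implies the hypothesis of the other, yet they are incompatible. Hence, $v$ precedes both $v-1$ and $v+1$.

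The labels therefore have values $a<v$ and $v<b$, with $v$ before both $a$ and $b$. In some element of $x$, the entry $a$ immediately follows $v$, and in another, $b$ does. So some cover inside $x$ swaps $a$ and $b$. At that cover, the alternating patterns of $a<v$ and $v<b$ join at $v$ to make $a<b$ alternating. The cover is thus uncontracted, which is a contradiction.
\end{proof}

Defant and Lin found the following description of rowmotion, in different coordinates. The averaging step is what shortens the proof.

\begin{proposition}\label{prop:A}
The symmetric difference $G(x)=V(\DD(x))\mathbin{\triangle}O$ defines a bijection from $L$ to the $n$-subsets of $\ZZ/2n\ZZ$, and $G(\row(x))=G(x)-1$.
\end{proposition}

\begin{proof}
The first claim restates \eqref{eq:BR}. The family in \eqref{eq:BR} is closed under complementation, so $|V(\DD(x))|$ has average $n$ over $L$. The same is true of $|V(\UU(x))|$, since rowmotion is a bijection. The sets $V(\DD(x))+1$ and $V(\UU(x))$ are disjoint by Lemma~\ref{lem:exclude}, and their total size has average $2n$. Hence, they are complementary for every $x$. Applying this to $\row(x)$ shows that $V(\DD(x))$ is the complement of $V(\DD(\row(x)))+1$. Since $O+1$ is the complement of $O$, we get $G(x)=G(\row(x))+1$.
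\end{proof}

The \dfn{Stanley--Thomas word} of an order ideal of $[n]\times[n]$ is the subset of $\ZZ/2n\ZZ$ consisting of the first coordinates of its maximal elements, together with the residues $n+j$ such that $j\in[n]$ is not the second coordinate of a maximal element. This is a bijection onto the $n$-subsets, and it turns rowmotion into rotation by one place \cite[Proposition~26]{PR}. Theorem~\ref{thm:bi} follows in type $A$.

\section{Type $B$ BiCambrian Lattices}\label{sec:B}

As in \cite{DL}, we reduce to type $A$ using the pop-stack sorting operator. Let $\Pop(x)$ be the meet of $x$ and all elements it covers. In a semidistributive lattice, $\row(x)$ is the greatest $z$ with $z\wedge x=\Pop(x)$ \cite[Section~9]{DW}.

\begin{lemma}\label{lem:fold}
Let $\beta$ be an involutive automorphism of a finite semidistributive lattice $M$. Rowmotion on the fixed sublattice $M^\beta$ is the restriction of rowmotion on $M$.
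\end{lemma}

\begin{proof}
Let $x\in M^\beta$. The elements that $x$ covers in $M^\beta$ are the maximal elements among the meets $y\wedge\beta(y)$ with $y\lessdot x$ in $M$. Distinct meets of this form are incomparable: if $y'\lessdot x$ and $y'\notin\{y,\beta(y)\}$, then $y'\vee(y\wedge\beta(y))=x$ by semidistributivity. Hence, $\Pop(x)$ is the same in both lattices. The greatest $z\in M$ with $z\wedge x=\Pop(x)$ is fixed by $\beta$, so it is also the greatest such element of $M^\beta$.
\end{proof}

Let $n=2r-1$. The weak order on $B_r$ is the sublattice of $S_{n+1}$ fixed by reversing and complementing, and its bipartite biCambrian congruence is the restriction of the one on $S_{n+1}$ \cite[Section~3]{BR}. A class fixed by $\beta$ has a fixed minimum, so the type-$B$ biCambrian lattice is the $\beta$-fixed sublattice of the type-$A$ one. Since $n$ is odd, $G(\beta(x))$ is the complement of $G(x)+n$.

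The order ideals of the shifted staircase correspond to the ideals of $[n]\times[n]$ fixed by transposition. Transposition also sends a Stanley--Thomas word $X$ to the complement of $X+n$. By Lemma~\ref{lem:fold}, both rowmotion operators are therefore conjugate to rotation of the sets $X$ that are complementary to $X+n$. This proves Theorem~\ref{thm:bi} in type $B$.

\section{Completing the Proof of Theorem~\ref{thm:bi}}\label{sec:other}

Let $W$ be $H_3$ or $I_2(m)$, with set of simple reflections $S$ and longest element $w_0$. Choose $s\in S$ so that the elements of $K=S\setminus\{s\}$ commute. Since $c$ and $c^{-1}$ give the same lattice $L$, we may take $c=s\prod_{t\in K}t$. Let $L_c$ be the $c$-Cambrian lattice. We use three known facts.
\begin{enumerate}
\item The minima of the $c$-Cambrian classes are the $c$-sortable elements, and the uncontracted labels are the $c$-sortable join-irreducibles, which include $S$. The $c$-sortable elements that are not above $s$ are the products $x_I=\prod_{t\in I}t$ with $I\subseteq K$ \cite{ReadingClusters,ReadingSortable}.
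\item The anti-automorphism $w\mapsto ww_0$ exchanges the $c$-Cambrian and $c^{-1}$-Cambrian congruences \cite[Proposition~1.3]{ReadingSortable}.
\item Reading's bijection \cite{ReadingClusters} from $L_c$ to the noncrossing partition lattice $\NC(W,c)$ sends the longest element of each standard parabolic subgroup to the corresponding subword of $c$. It turns rowmotion into the Kreweras complement $\pi\mapsto\pi^{-1}c$ \cite{Barnard,TW}.
\end{enumerate}
We have $\DD(x_I)=I$. Since $cx_I^{-1}$ is the subword of $c$ on $S\setminus I$, fact (3) gives $\UU(x_I)=S\setminus I$ in $L_c$.

\begin{lemma}\label{lem:camb}
Each rowmotion orbit in $L_c$ contains exactly one of the elements $x_I$. The orbit sizes are $2,m$ for $I_2(m)$ and $2,10,10,10$ for $H_3$.
\end{lemma}

\begin{proof}
We work in $\NC(W,c)$, where $\{e,c\}$ is an orbit containing $x_\emptyset$. In $I_2(m)$, the $m$ reflections form the only other orbit. In $H_3$, the Kreweras complement exchanges the $15$ reflections with the elements of rank $2$, and its square is conjugation by $c$. The element $c^5=w_0$ is central, and each reflection is conjugate to a simple one under a power of $c$ \cite{Steinberg}. So the reflections form three orbits of size $5$ under conjugation by $c$, each containing one simple reflection. Finally, $x_K=s^{-1}c$ lies in the Kreweras orbit of $s$.
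\end{proof}

\begin{proposition}\label{prop:glue}
The rowmotion orbits in $L$ correspond bijectively to those in $L_c$, with an orbit of size $k$ in $L_c$ giving one of size $2k-2$ in $L$.
\end{proposition}

\begin{proof}
A cover has label $t\in S$ if and only if exactly one of its ends is above $t$. Such covers are contracted by neither Cambrian congruence, and $w\mapsto ww_0$ preserves their labels. In particular, $H=\{w:w\geq s\}$ is a union of classes for each of our congruences.

By (1), a non-simple $c$-sortable join-irreducible is strictly above $s$, so every cover with this label has both ends in $H$. By (2), a cover with a non-simple label that survives in the $c^{-1}$-Cambrian lattice has both ends outside $H$. Hence, among the covers that meet $H$, the biCambrian and $c$-Cambrian congruences contract the same ones. Thus, $L$ and $L_c$ have the same classes inside $H$, with the same label sets. The other elements of $L$ are the images $\bar y$ of these classes $y$ under $w\mapsto ww_0$.

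Let $x_I,y_1,\ldots,y_{k-1}$ be a rowmotion orbit in $L_c$, listed in order. The $y_i$ lie in $H$ by Lemma~\ref{lem:camb}, so $\row(y_i)=y_{i+1}$ also holds in $L$ for $i<k-1$. Dually, $\row(\bar y_{i+1})=\bar y_i$. At the two ends, we have
\[\UU(y_1)=I=\DD(\bar y_1)\quad\text{and}\quad\DD(y_{k-1})=S\setminus I=\UU(\bar y_{k-1}).\]
Therefore, $y_1,\ldots,y_{k-1},\bar y_{k-1},\ldots,\bar y_1$ is an orbit in $L$, and these orbits exhaust $L$.
\end{proof}

The orbit sizes in $L$ are thus $2,2m-2$ for $I_2(m)$ and $2,18,18,18$ for $H_3$. It remains to compare them with those in $\mathcal J(P)$.

For $I_2(m)$, rowmotion swaps the two ideals that contain exactly one of the two incomparable elements, and it cycles through the chain formed by the other $2m-2$ ideals. For $H_3$, Rush and Shi \cite{RS} proved that rowmotion on $\mathcal J(P)$ exhibits cyclic sieving for $\ZZ/18\ZZ$ with respect to the rank generating function $(1+q^5)(1+q^9)[14]_q$. This polynomial is $56$ at $q=1$, is $2$ at the other ninth roots of unity, and is $0$ when $q^9=-1$. So the orbit sizes are $2,18,18,18$. This completes the proof of Theorem~\ref{thm:bi}.

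\section{Future Directions}\label{sec:future}

Lemma~\ref{lem:shift} applies to $\nu$-Tamari lattices, while the invariance theorem of \cite{ABC} covers all alt $\nu$-Tamari lattices and is conjectured there to extend to cross Tamari lattices. Is there an analogue of the side word for these larger families?

Our proof of Theorem~\ref{thm:bi} still proceeds type by type. Can the gluing in Proposition~\ref{prop:glue} be extended to higher rank, so as to give the uniform proof requested in \cite{DL}?

\begin{thebibliography}{99}

\bibitem{ABC} B. Adenbaum, E. Barnard, C. Ceballos, C. Chenevi\`ere, C. Defant, S. Hopkins, M. M\"uller, M. Rubey, and J. Striker, Invariance of rowmotion for variants of the Tamari lattice. arXiv:2609.12983.

\bibitem{Armstrong} D. Armstrong, Generalized noncrossing partitions and combinatorics of Coxeter groups. \emph{Mem. Amer. Math. Soc.} \textbf{202} (2009).

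\bibitem{ARW} D. Armstrong, B. Rhoades, and N. Williams, Rational associahedra and noncrossing partitions. \emph{Electron. J. Combin.} \textbf{20} (2013).

\bibitem{Barnard} E. Barnard, The canonical join complex. \emph{Electron. J. Combin.} \textbf{26} (2019).

\bibitem{BR} E. Barnard and N. Reading, Coxeter-biCatalan combinatorics. \emph{J. Algebraic Combin.} \textbf{47} (2018).

\bibitem{BPR} F. Bergeron and L.-F. Pr\'eville-Ratelle, Higher trivariate diagonal harmonics via generalized Tamari posets. \emph{J. Comb.} \textbf{3} (2012).

\bibitem{BoRh} M. Bodnar and B. Rhoades, Cyclic sieving and rational Catalan theory. \emph{Electron. J. Combin.} \textbf{23} (2016).

\bibitem{CPS} C. Ceballos, A. Padrol, and C. Sarmiento, The $\nu$-Tamari lattice via $\nu$-trees, $\nu$-bracket vectors, and subword complexes. \emph{Electron. J. Combin.} \textbf{27} (2020).

\bibitem{DL} C. Defant and J. Lin, Rowmotion on $m$-Tamari and biCambrian lattices. arXiv:2208.10464.

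\bibitem{DW} C. Defant and N. Williams, Semidistrim lattices. \emph{Forum Math. Sigma} \textbf{11} (2023).

\bibitem{HT} S. Huang and D. Tamari, Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law. \emph{J. Combin. Theory Ser. A} \textbf{13} (1972).

\bibitem{PV} L.-F. Pr\'eville-Ratelle and X. Viennot, The enumeration of generalized Tamari intervals. \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017).

\bibitem{PR} J. Propp and T. Roby, Homomesy in products of two chains. \emph{Electron. J. Combin.} \textbf{22} (2015).

\bibitem{ReadingClusters} N. Reading, Clusters, Coxeter-sortable elements and noncrossing partitions. \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007).

\bibitem{ReadingSortable} N. Reading, Sortable elements and Cambrian lattices. \emph{Algebra Universalis} \textbf{56} (2007).

\bibitem{ReadingRegions} N. Reading, Lattice theory of the poset of regions. In \emph{Lattice Theory: Special Topics and Applications}, Vol.~2, Birkh\"auser, 2016.

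\bibitem{RSW} V. Reiner, D. Stanton, and D. White, The cyclic sieving phenomenon. \emph{J. Combin. Theory Ser. A} \textbf{108} (2004).

\bibitem{RS} D. B. Rush and X. Shi, On orbits of order ideals of minuscule posets. \emph{J. Algebraic Combin.} \textbf{37} (2013).

\bibitem{Steinberg} R. Steinberg, Finite reflection groups. \emph{Trans. Amer. Math. Soc.} \textbf{91} (1959).

\bibitem{SW} J. Striker and N. Williams, Promotion and rowmotion. \emph{European J. Combin.} \textbf{33} (2012).

\bibitem{TW} H. Thomas and N. Williams, Rowmotion in slow motion. \emph{Proc. Lond. Math. Soc.} \textbf{119} (2019).

\end{thebibliography}

\end{document}
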